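\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}

\title{Solvability of reaction-diffusion equations with spatially distributed hysteresis without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a reaction-diffusion equation whose source is controlled by a two-valued relay at every spatial point. Solutions are known to exist for transverse initial data, and we ask when this assumption can be removed. In one dimension, for Lipschitz branches that do not meet, we find a sign condition that is necessary and sufficient for solvability with arbitrary initial data. The solutions are then global. In any dimension, we prove global existence for arbitrary data under strict sign conditions, and we give a necessary and sufficient condition for local existence when the data have simple tangencies. The nonexistence results hold in the whole class $W^{2,1}_q$, with no assumption on the free boundary.
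\end{abstract}

\section{Introduction}

We are concerned with the existence of solutions of
\[
u_t=\Delta u+f(u,v),\qquad x\in Q\subset\R^n,\ t>0,
\]
where $v(x,t)$ is the output of a relay located at $x$. The relay has thresholds $\alpha<\beta$ and branches $H_1,H_2$. It passes to $H_2$ when $u(x,\cdot)$ reaches $\beta$ and returns to $H_1$ when $u(x,\cdot)$ reaches $\alpha$. Such equations originate in the Hoppensteadt--J\"ager model of bacterial growth~\cite{HJ}, in which the relay records whether the bacteria at $x$ are growing. The simplest example is
\begin{equation}\label{proto}
u_t=\Delta u+v,\qquad H_1\equiv h_1,\quad H_2\equiv h_2 .
\end{equation}
For $h_2<0<h_1$, it describes a medium with a thermostat at every point.

Alt~\cite{Alt} and Visintin~\cite{Vis86} obtained solutions after allowing the relay to take intermediate values. For the original two-valued relay and $n=1$, Gurevich, Shamin, and Tikhomirov~\cite{GST} proved local existence for \emph{transverse} data. Roughly speaking, these are data whose gradient does not vanish where a relay is about to switch. They also continued the solution up to the loss of transversality. Uniqueness of transverse solutions is due to~\cite{GT12}. Curran~\cite{Curran} treated $n\ge2$ under geometric assumptions on the initial interface; see the survey~\cite{CGT}. Regularity was studied in~\cite{AU,ATU}.

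Much less is known about nontransverse data. Spatial discretization produces a microstructure called rattling~\cite{GT17,GT18}. For~\eqref{proto} with $n=1$ and $h_1=-h_2=1$, Apushkinskaya, Tikhomirov, and Uraltseva~\cite{ATU} considered nontransverse data and ruled out solutions whose phases are separated by an interface. They left the general question open. A breakdown of two-valued solutions was also found by Darbenas and Oliver~\cite{DO} in a simplified model of Liesegang rings.

In this paper, we show that the need for transversality is governed by the values of $F_j(u)=f(u,H_j(u))$ at the thresholds. Let $n=1$, and let $F_1,F_2$ be Lipschitz functions that do not meet on $[\alpha,\beta]$. We prove that the problem is solvable for all initial data if and only if
\[
F_1<F_2\ \text{ on }[\alpha,\beta]\qquad\text{or}\qquad F_1(\beta)\le0\le F_2(\alpha).
\]
In any dimension, the strict form of this condition gives global solutions for arbitrary data. We also extend the local existence theorem of~\cite{GST} to any dimension, to measurable initial configurations, and to data with simple tangencies. For such data we obtain an exact solvability criterion.

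The main difficulty is nonexistence. The set of switched relays might be a Cantor set of positive measure, with irregular switching times, and so imitate the intermediate values. To exclude this, we regard $u_t$ as the heat potential of a measure carried by the graph of the switching time. We combine the finiteness of its energy with the Lebesgue density theorem. Several other tools are borrowed. Relaxed solutions come from~\cite{Alt,Vis86}, and the running maximum is used as in~\cite{GST}. Order methods for relays are classical (see~\cite{Vis94}). Quadratic growth estimates and one-sided bounds for difference quotients in time were applied to this equation in~\cite{AU} and~\cite{ATU}, respectively.

Section~\ref{sSet} contains the setting and the main results. In Sec.~\ref{sAux}, we prove two lemmas on the heat equation and describe blow-ups at switching points. The main results are proved in Sec.~\ref{sProofs}.

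\section{Setting of the problem}\label{sSet}

\subsection{Functional spaces}

Let $Q\subset\R^n$ be a bounded connected open set with smooth boundary, and let $Q_T=Q\times(0,T)$. For points $z=(x,t)$, we use the distance $d(z,z')=|x-x'|+|t-t'|^{1/2}$, and H\"older norms refer to this distance. We fix $q>n+2$ and $0<\gamma<1-(n+2)/q$. Initial functions are taken from the space $W^{2-2/q}_{q,N}$ of functions in $W_q^{2-2/q}(Q)$ with zero normal derivative. The Neumann problem for $u_t-\Delta u=F$, $u|_{t=0}=\ph$, has a unique solution in $W^{2,1}_q(Q_T)$, and
\begin{equation}\label{lin}
\|u\|_{W^{2,1}_q(Q_T)}+\|u\|_{C^\gamma(\overline Q_T)}+\|\nabla u\|_{C^\gamma(\overline Q_T)}
\le C\big(\|\ph\|_{W^{2-2/q}_q(Q)}+\|F\|_{L_q(Q_T)}\big),
\end{equation}
uniformly for bounded $T$; see~\cite[Chaps.~2 and~4]{LSU}. We denote by $G(x,t)$ the heat kernel in $\R^n$, with $G=0$ for $t\le0$.

\subsection{Hysteresis}

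By \emph{data} we mean a function $\ph\in W^{2-2/q}_{q,N}$ and a measurable initial configuration $\xi_0:Q\to\{1,2\}$ that are consistent: $\xi_0=1$ where $\ph\le\alpha$, and $\xi_0=2$ where $\ph\ge\beta$. Let $u$ be continuous and $u|_{t=0}=\ph$. Its \emph{configuration} $\xi(x,t)$ equals $\xi_0(x)$ if $u(x,\cdot)$ takes no threshold value on $[0,t]$. Otherwise it equals $1$ or $2$ according to whether the last threshold value taken on $[0,t]$ is $\alpha$ or $\beta$. The function $\xi$ is measurable, and the output of the relay is $v=H_\xi(u)$.

The \emph{switching set} $\Sigma$ is the support in $Q_T$ of the distribution $\xi_t$. It consists of the points near which a set of relays of positive measure switches. On $\Sigma$, the function $u$ equals $\alpha$ or $\beta$.

\subsection{Reaction-diffusion equations with hysteresis}

We put $F_j(u)=f(u,H_j(u))$ and extend $F_1$ beyond $\beta$ and $F_2$ below $\alpha$ by constants. The problem takes the form
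\begin{equation}\label{P}
u_t=\Delta u+F_{\xi}(u)\ \text{ in }Q_T,\qquad \frac{\partial u}{\partial\nu}\Big|_{\partial Q}=0,\qquad u|_{t=0}=\ph .
\end{equation}
As in~\cite{GST}, a \emph{solution} is a function $u\in W^{2,1}_q(Q_T)$ that satisfies the equation a.e.\ and the other two relations in the sense of traces.

\begin{condition}[regularity]\label{cReg}
The functions $F_1$ and $F_2$ are locally H\"older continuous.
\end{condition}

\begin{condition}[growth]\label{cGr}
There is $C>0$ such that $F_2(u)\le C(1+|u|)$ for $u\ge\beta$ and $F_1(u)\ge-C(1+|u|)$ for $u\le\alpha$.
\end{condition}

Both conditions follow from the hypotheses of~\cite{GST}. Condition~\ref{cReg} is assumed throughout, whereas Condition~\ref{cGr} is needed only for global results. The change
\begin{equation}\label{sym}
u\mapsto-u,\qquad(\alpha,\beta)\mapsto(-\beta,-\alpha),\qquad\xi\mapsto3-\xi,\qquad F_j(u)\mapsto-F_{3-j}(-u)
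\end{equation}
exchanges the thresholds, so we usually argue only at $\beta$.

\begin{definition}
A point $x_0\in\overline Q$ is a \emph{tangency point} at $\beta$ if $\ph(x_0)=\beta$, $\nabla\ph(x_0)=0$, and every neighborhood of $x_0$ meets $\{\xi_0=1\}$ in a set of positive measure.

It is \emph{simple} if $x_0\in Q$ is a point of strict local maximum of $\ph$, near $x_0$ one has $\ph\in C^2$ and $\xi_0=1$ a.e., and $\Delta\ph(x_0)+F_1(\beta)\ne0$. A simple tangency point is \emph{obstructing} if
\[
F_2(\beta)<0<\Delta\ph(x_0)+F_1(\beta).
\]
The same notions at $\alpha$ are defined through~\eqref{sym}.
\end{definition}

Data that are transverse in the sense of~\cite{GST} have no tangency points.

\subsection{Main results}

\begin{theorem}[local existence]\label{tLoc}
\begin{enumerate}
\item If there are no tangency points, then problem~\eqref{P} has a solution for some $T>0$.
\item Let $F_1,F_2$ be locally Lipschitz, and let all tangency points be simple. Then problem~\eqref{P} has a solution for some $T>0$ if and only if none of these points is obstructing.
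\end{enumerate}
\end{theorem}

\begin{theorem}[global existence]\label{tGlob}
Assume Condition~\ref{cGr} and one of the following:
\begin{enumerate}
\item[(A)] $F_1(\beta)<0<F_2(\alpha)$;
\item[(B)] $n=1$, the functions $F_j$ are locally Lipschitz, and $F_j(\beta)\le0\le F_j(\alpha)$ for $j=1,2$;
\item[(C)] $F_1(\alpha)<F_2(\alpha)$ and $F_1(\beta)<F_2(\beta)$.
\end{enumerate}
Then problem~\eqref{P} has a solution for all data and all $T>0$.

In cases \textup{(A)} and \textup{(B)}, let data $(\ph_i,\xi_{0i})$ converge to data $(\ph,\xi_0)$ in $W^{2-2/q}_q\times L_1$. Then any sequence of corresponding solutions has a subsequence that converges in $W^{2,1}_q(Q_T)$ to a solution with data $(\ph,\xi_0)$.
\end{theorem}

In one dimension, these conditions are optimal.

\begin{theorem}[criterion for removing transversality]\label{tIff}
Let $n=1$ and Condition~\ref{cGr} hold. Let $F_1,F_2$ be locally Lipschitz, with $F_1(u)\ne F_2(u)$ for $u\in[\alpha,\beta]$. Then the following are equivalent.
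\begin{enumerate}
\item Problem~\eqref{P} has a solution for all data and all $T>0$.
\item For all data with $\ph\in W^2_\infty(Q)$ and piecewise constant $\xi_0$, it has a solution for some $T>0$.
\item Either $F_1<F_2$ on $[\alpha,\beta]$, or $F_1(\beta)\le0\le F_2(\alpha)$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $n=1$ and $F_j(u)=h_j-\lambda u$. The problem is solvable for all data if and only if $h_1\le h_2$ or $\lambda\alpha\le h_2<h_1\le\lambda\beta$. For~\eqref{proto}, the criterion is $h_1\le h_2$.
\end{example}

Nonexistence at an obstructing point follows from a property of arbitrary solutions.

\begin{theorem}[rigidity]\label{tRig}
Let $F_2(\beta)<0<F_1(\beta)$, and let $u$ be a solution such that $u\le\beta$ in an open set $O\subset Q_T$. Suppose that $(x_0,t_0)\in\Sigma\cap O$ and $u(x_0,t_0)=\beta$. Let $\Omega$ be the component of $\{x:(x,t_0)\in O\}$ containing $x_0$. Then $\Omega\times\{t_0\}\subset\Sigma$ and $u(\cdot,t_0)\equiv\beta$ in $\Omega$.
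\end{theorem}

\begin{corollary}\label{cor}
Let $F_1,F_2$ be locally Lipschitz, with $F_2<0<F_1$ at both thresholds. Let $\alpha<\ph<\beta$ in $\overline Q$, and assume that $\ph$ and $\xi_0$ are not both constant a.e. Then every solution satisfies $\alpha\le u\le\beta$ and $\xi(x,t)=\xi_0(x)$ a.e.\ in $Q_T$. In particular, for~\eqref{proto} with $h_2<0<h_1$, a solution can exist in $Q_T$ only if
\[
T\,\Big|\int_Qh_{\xi_0(x)}\,dx\Big|\le(\beta-\alpha)|Q| .
\]
\end{corollary}

\begin{remark}
We obtain the full criterion only for $n=1$. For $n\ge2$, Theorem~\ref{tLoc} gives data without a solution when $F_2(\beta)<0<F_1(\beta)$, but we do not settle the range $0\le F_2(\beta)<F_1(\beta)$ or the borderline case $F_1(\beta)=0$. Branches that meet are covered only in part, and uniqueness is not addressed.
\end{remark}

\section{Auxiliary results}\label{sAux}

\subsection{Linear parabolic equations}

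\begin{lemma}\label{lHopf}
For any $h,K>0$, there are $\eta,c>0$ with the following property. Let $B$ be a ball of radius $r$, let $\Pi=B\times(t_0-r^2,t_0)$, and let $0\le y\in W^{2,1}_q(\Pi)$. Assume that $y_t-\Delta y\ge-K$ in $\Pi$, and that $y_t-\Delta y\ge h$ outside a set $N$ with $|N|\le\eta|\Pi|$. Then
\[
y(x,t_0)\ge c\,r\dist(x,\partial B),\qquad x\in B .
\]
\end{lemma}

\begin{proof}
By scaling, we may take $r=1$. Let $y_0$ and $y_1$ vanish on the parabolic boundary of $\Pi$ and solve the heat equation with the right-hand sides $1$ and $\one_N$. Then $y\ge hy_0-(h+K)y_1$. Hopf's lemma gives $y_0(x,t_0)\ge c_0\dist(x,\partial B)$. The $W^{2,1}_q$ estimate gives $|\nabla y_1|\le C\eta^{1/q}$, so $y_1\le C\eta^{1/q}\dist(x,\partial B)$. It remains to take $\eta$ small.
\end{proof}

We call a polynomial \emph{quadratic} if its degree is at most two when $t$ is counted twice.

\begin{lemma}\label{lPol}
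Let $|u|+|u_t-\Delta u|\le K$ in $\{d(z,z_0)<r_0\}$.
\begin{enumerate}
\item For $r\le r_0/4$, there is a quadratic caloric polynomial $p_r$ such that $|u-p_r|\le Cr^2$ in $\{d(z,z_0)\le r\}$, where $C=C(n,K,r_0)$.
\item If $u\le0=u(z_0)$, then $|u(z)|\le Cd(z,z_0)^2$ near $z_0$.
\item Let $R$ have compact support and satisfy $|R(z)|\le Cd(z,z_0)^\theta$ with $0<\theta<1$. Then $G*R=p+O(d(z,z_0)^{2+\theta})$, where $p$ is quadratic and $p_t=\int G_t(z_0-z)R(z)\,dz$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the bound $|\partial_t^i\nabla^jG(z)|\le Cd(z,0)^{-n-2i-j}$ and write $d=d(\cdot,z_0)$.

1. Up to a bounded caloric function, $u$ is the heat potential of a bounded function. The part of this function in $\{d\le2r\}$ contributes $O(r^2)$. The potential of the rest is caloric near $z_0$. In $\{d\le r\}$, it differs from its quadratic Taylor polynomial by at most $Cr^3\int_{d>2r}d^{-n-3}\,dz\le Cr^2$.

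2. On the finite-dimensional space of quadratic caloric polynomials, the functional $\sup_{d\le1}p_++|p(z_0)|$ vanishes only at $p=0$, by the strong maximum principle. It therefore controls the norm of $p$. After scaling, this gives $|p_r|\le Cr^2$ in $\{d\le r\}$.

3. Let $p$ be the integral of $R$ against the quadratic Taylor polynomial of the kernel at $z_0$; the integral converges absolutely. In the splitting of part 1, both the near and the far contribution to $G*R-p$ are now $O(r^{2+\theta})$.
\end{proof}

\subsection{Blow-ups at switching points}\label{ssBlow}

Let $u$ be a solution. We shift $u$ so that $\beta=0$ and put
\[
a_j=F_j(0),\qquad\kappa=a_1-a_2,\qquad\chi=\xi-1 .
\]
In this subsection $\kappa>0$. Let $D=B\times(t_-,t_+)\subset Q_T$, where $B$ is a ball, and let $u>\alpha$ in $\overline D$. Each relay switches at most once in $D$. Hence $\chi=\one_{\{t\ge\tau(x)\}}$ there, with a measurable function $\tau:B\to[t_-,t_+]$. Set
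\[
S=\{x\in B:t_-<\tau(x)<t_+\},\qquad z_x=(x,\tau(x)),\qquad Z=\{z\in D:u(z)=0\}.
\]
If $x\in S$, then $z_x\in Z$ and $u(x,t)<0$ for $t_-<t<\tau(x)$. In $D$, the measure $\chi_t$ is the image of Lebesgue measure on $S$ under $x\mapsto z_x$. So every point of $\Sigma\cap D$ is a limit of points $z_x$, and the points $x$ can be taken outside any given null set.

In $D$, the equation reads
\[
u_t-\Delta u=a_1-\kappa\chi+R,\qquad|R(z)|\le Cd(z,z_0)^\theta\quad\text{for all }z_0\in Z,
\]
with some $\theta\in(0,1)$, by Condition~\ref{cReg} and~\eqref{lin}. We extend $R$ by zero and introduce the potential
\[
P(x,t)=\int_BG(x-y,t-\tau(y))\,dy\in[0,\infty].
\]
It is lower semicontinuous by Fatou's lemma. Since $G*(\chi\one_D)=\int_{t_-}^tP(x,s)\,ds$ in $D$, we have
\begin{equation}\label{rep}
u=g+G*R-\kappa\int_{t_-}^tP(x,s)\,ds\quad\text{in }D,
\end{equation}
where $g_t-\Delta g=a_1$, so that $g$ is smooth in $D$. For $z_0\in Z$, define
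\[
\omega(z_0)=g_t(z_0)+\int G_t(z_0-z)R(z)\,dz-\kappa P(z_0).
\]
This number plays the role of the velocity with which $u$ arrives at the threshold.

A point $z_0=(x_0,t_0)\in Z$ is called \emph{tame} if $|u(z)-\nabla u(z_0)\cdot(x-x_0)|\le Cd(z,z_0)^2$ near $z_0$. At such a point, consider
\[
r^{-2}\big(u(x_0+rx,t_0+r^2t)-r\nabla u(z_0)\cdot x\big)\qquad\text{and}\qquad\chi(x_0+rx,t_0+r^2t).
\]
Every sequence $r\to0$ has a subsequence along which the first function converges locally uniformly, together with its gradient, and the second converges weakly-$*$. We call the limit $(V,X)$ a \emph{blow-up}. It satisfies $V(0,0)=0$, $\nabla V(0,0)=0$, and
\[
V_t-\Delta V=a_1-\kappa X,\qquad0\le X\le1,\qquad X_t\ge0\qquad\text{in }\R^{n+1}.
\]
If $\nabla u(z_0)=0$, then $X_t=0$ in $\{V\ne0\}$.

\begin{lemma}\label{lOm}
\begin{enumerate}
\item The function $\omega$ is upper semicontinuous on $Z$, and $\omega(z_x)\ge0$ for $x\in S$. In particular, $P(z_x)$ is bounded when $z_x$ ranges over a compact subset of $D$.
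\item If $z_0$ is tame and $\omega(z_0)\ge0$, then every blow-up satisfies
\begin{equation}\label{past}
V=\omega(z_0)t+p(x),\qquad\Delta p=\omega(z_0)-a_1+\kappa X\qquad\text{for }t<0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. The part of the integral in the definition of $\omega$ over $\{d(z,z_0)<\ep\}$ is $O(\ep^\theta)$, uniformly in $z_0\in Z$. So this integral is continuous on $Z$, and $\omega$ is upper semicontinuous. By~\eqref{rep}, part 3 of Lemma~\ref{lPol}, and the lower semicontinuity of $P$,
\[
0\le\limsup_{h\downarrow0}\frac{u(z_x)-u(x,\tau(x)-h)}h\le\omega(z_x).
\]

2. Here $P(z_0)<\infty$. Let $P_r(x,t)=P(x_0+rx,t_0+r^2t)$. For $t<0$, the semigroup property of $G$ gives $\int G(x,-t)P_r(x,t)\,dx\le P(z_0)$. Therefore,
\[
\int G(x,-t)\,|P_r(x,t)-P(z_0)|\,dx\le2\int G(x,-t)\,\big(P(z_0)-P_r(x,t)\big)_+\,dx .
\]
The right-hand side is at most $2P(z_0)$ and tends to zero by lower semicontinuity. Thus $P_r\to P(z_0)$ in $L_{1,\rm loc}(\{t<0\})$. Now~\eqref{rep} and part 3 of Lemma~\ref{lPol} show that $V_t=\omega(z_0)$ for $t<0$.
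\end{proof}

\begin{lemma}\label{lFlat}
Let $E\subset S$ be measurable. Assume that, for $x\in E$, the point $z_x$ is tame and $\nabla u(z_x)=0$. If $|\tau(x)-\tau(y)|\le C|x-y|^2$ for $x,y\in E$, then $\omega(z_x)=a_1$ for a.e.\ $x\in E$.
\end{lemma}

\begin{proof}
Let $x_0\in E$ be a density point of $E$, and fix $N\in\mathbb N$. Let $x\in E$, with $r=|x-x_0|$ small. Each point $x_0+\frac jN(x-x_0)$, $0<j<N$, is within $r/N$ of $E$. Summing along the resulting chain, we get $|\tau(x)-\tau(x_0)|\le9Cr^2/N$. Hence $\tau(x)-\tau(x_0)=o(|x-x_0|^2)$ for $x\in E$.

Since $E$ has density one at $x_0$ and $u(z_x)=0$, any blow-up at $z_{x_0}$ has $X=0$ for $t<0$ and $V(\cdot,0)=0$. So $p=0$ in~\eqref{past}, and $\omega(z_{x_0})=a_1$.
\end{proof}

\section{Proof of the main results}\label{sProofs}

\subsection{Existence of solutions}

\subsubsection{Relaxed solutions on a short interval}

Fix $T$, and let $U_0=\max(\|\ph\|_C,|\alpha|,|\beta|)$. Under Condition~\ref{cGr}, comparison with $\pm((U_0+1)e^{Ct}-1)$ bounds all solutions a priori. The bound persists if each $F_j$ is continued by constants outside a large interval. We may therefore assume that $|F_j|\le K$. For Theorem~\ref{tLoc}, the same truncation is harmless on a short time interval. We write $\chi=\xi-1$ and $F(u,\chi)=(1-\chi)F_1(u)+\chi F_2(u)$.

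Fix $0<\ep<(\beta-\alpha)/2$. Consider all functions on $Q_t$, $t\le T$, that satisfy the initial and boundary conditions and $|u_t-\Delta u|\le K$. By~\eqref{lin}, there is $\delta>0$ such that each of them varies by less than $\ep$ over any time interval of length $\delta$. It thus suffices to extend a solution by one step of length $\delta$. We denote this step by $[0,\delta]$ and the state at its beginning by $(\ph,\chi_0)$. Put
\begin{gather*}
Q^+=\{\chi_0=0,\ \ph>\beta-\ep\},\qquad Q^-=\{\chi_0=1,\ \ph<\alpha+\ep\},\\
M(x,t)=\max_{0\le s\le t}u(x,s),\qquad m(x,t)=\min_{0\le s\le t}u(x,s).
\end{gather*}
During the step, the relay law reduces to
\begin{equation}\label{law}
\chi=\one_{\{M\ge\beta\}}\ \text{ for }x\in Q^+,\qquad\chi=\one_{\{m>\alpha\}}\ \text{ for }x\in Q^-,\qquad\chi=\chi_0\ \text{ otherwise}.
\end{equation}

A \emph{relaxed solution} is a pair $(u,\chi)$ with $0\le\chi\le1$ that solves the problem with the source $F(u,\chi)$ and satisfies~\eqref{law} a.e., except possibly on $\{x\in Q^+,\,M=\beta\}$ and $\{x\in Q^-,\,m=\alpha\}$.

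Relaxed solutions always exist. Indeed, let $\vartheta_k(s)=\min(1,ks_+)$, and replace the two indicators in~\eqref{law} by $\vartheta_k(M-\beta)$ and $1-\vartheta_k(\alpha-m)$. The source then depends continuously on $u\in C(\overline Q_\delta)$. By~\eqref{lin} and Schauder's theorem, there is a solution $(u_k,\chi_k)$. Along a subsequence, $u_k$ converges uniformly and $\chi_k$ converges weakly-$*$, and the limit is a relaxed solution.

For a relaxed solution, set $E(t)=\{x\in Q^+:M(x,t)=\beta\}$.

\begin{lemma}\label{lNull}
In cases \textup{(A)} and \textup{(B)}, $|E(t)|=0$ for every $t\in[0,\delta]$.
\end{lemma}

\begin{proof}
We take $\beta=0$ and write $E=E(t)$.

{\bf Case (B).} Here $u_t-u_{xx}\le L|u|$. Suppose that $x_1<x_2<x_3$ are points of $E$ in one component of $\{\ph<0\}$. Then $u\le0$ on the sides of $(x_1,x_3)\times(0,t)$ and $u<0$ on its bottom. The strong maximum principle gives $M(x_2,t)<0$, a contradiction. So $E$ is countable.

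{\bf Case (A).} Suppose that $x_0\in E$ is a density point of $E$, and let $B_r=B_r(x_0)$. Since $\ph(x_0)<0$, the function $u_+$ vanishes near $(x_0,0)$, and we extend it by zero to negative times. It vanishes on $E\times(0,t)$ and satisfies $(\partial_t-\Delta)u_+\le K\one_{Q\setminus E}(x)$. Let $\mu(r)=\sup_{B_r\times(0,t)}u_+$. The mean value inequality for subsolutions gives
\[
\mu(r)\le C\left(\frac{|B_{2r}\setminus E|}{|B_{2r}|}\right)^{1/q}\big(\mu(2r)+r^2\big).
\]
The first factor tends to zero, so iteration yields $\mu(r)=o(r^2)$.

Let $t_r\le t$ be the first time at which $u$ vanishes at some point $x_r\in\overline B_r$. The times $t_r$ stay away from zero as $r\to0$. For $0<\lambda<1$, consider $y=\mu(2r)-u\ge0$ in
\[
\Pi=B_{(1+\lambda)r}\times\big(t_r-(1+\lambda)^2r^2,\,t_r\big).
\]
At the points of $\Pi$ with $x\in B_r\cap E$, we have $\chi=0$. Hence $y_t-\Delta y=-F_1(u)\ge|F_1(0)|/2$ there for small $r$. The other points occupy a fraction $1-(1+\lambda)^{-n}+o(1)$ of $\Pi$. For a small fixed $\lambda$, Lemma~\ref{lHopf} gives $\mu(2r)=y(x_r,t_r)\ge c\lambda r^2$, a contradiction.
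\end{proof}

\subsubsection{Proof of Theorem~\ref{tGlob}}

1. In cases (A) and (B), Lemma~\ref{lNull} and its counterpart at $\alpha$ show that every relaxed solution satisfies~\eqref{law} a.e. It is therefore a solution.

Now let $u_i$ be solutions with convergent data. By~\eqref{lin}, a subsequence converges uniformly to some $u$, and the corresponding $\chi_i$ converge weakly-$*$. On the first step, the limit is a relaxed solution, hence a solution. By Lemma~\ref{lNull}, $\chi_i(\cdot,t)$ converges in $L_1$ to the function given by~\eqref{law}, for every $t\le\delta$. The argument can thus be repeated on the following steps. The sources converge in $L_q(Q_T)$, and~\eqref{lin} gives convergence in $W^{2,1}_q(Q_T)$.

2. In case (C), choose $\ep$ so that $F_2-F_1\ge c>0$ within distance $2\ep$ of the thresholds. Let $\mathcal L$ be the set of measurable functions $\chi:Q_\delta\to\{0,1\}$ that equal $\chi_0$ for $x\notin Q^+\cup Q^-$. Modulo null sets, $\mathcal L$ is a complete lattice.

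The Lipschitz functions $F_j^k(u)=\sup_s(F_j(s)-k|u-s|)$ decrease uniformly to $F_j$. For $\chi\in\mathcal L$, let $u^k[\chi]$ solve the problem with the source $(1-\chi)F_1^k(u)+\chi F_2^k(u)$. By comparison, $u^k[\chi]$ is nonincreasing in $k$. For large $k$, it is nondecreasing in $\chi$, because $u^k[\chi]$ stays within $2\ep$ of a threshold for $x\in Q^+\cup Q^-$. Hence $u[\chi]=\lim_ku^k[\chi]$ solves the problem with the source $F(u,\chi)$ and is nondecreasing in $\chi$.

Substituting $u[\chi]$ into the right-hand sides of~\eqref{law}, we obtain an order-preserving map of $\mathcal L$ into itself. By Tarski's theorem~\cite{Tarski}, this map has a fixed point, which gives a solution. \qed

\subsubsection{Existence in Theorem~\ref{tLoc}}

We show that the relaxed solution $u=\lim u_k$ constructed above is a solution if $\delta$ is small.

1. The tangency points form a compact set, and simple ones are isolated. So there are finitely many of them. Surround each tangency point $x_0$ at $\beta$ by a ball $B$ so small that, in a neighborhood of $\overline B$, the following holds: $\ph\in C^2$, $\beta-\ep<\ph<\beta$ away from $x_0$, $\xi_0=1$ a.e., and $w_0=\Delta\ph+F_1(\ph)$ does not vanish.

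Let $\Gamma$ be the support of the measure $\one_{\{\xi_0=1\}}dx$ with these open balls removed. On the compact set $\Gamma\cap\{\ph=\beta\}$, we have $\nabla\ph\ne0$. By~\eqref{lin}, for small $\delta$, we have $\nabla u(x,s)\ne0$ whenever $x\in\Gamma$, $s\le\delta$, and $u(x,s)=\beta$.

On the other hand, let $x\in E(t)$ be a density point of $E(t)$, and choose $s\le t$ with $u(x,s)=\beta$. Since $u(\cdot,s)\le\beta$ on $E(t)$, we get $\nabla u(x,s)=0$. Thus $E(t)$ is null outside the balls. This proves part 1 of the theorem.

2. Consider one of the balls $B$. Near $\overline B$, the regularized source $f_k=F(u_k,\chi_k)$ satisfies $f_k|_{t=0}=F_1(\ph)$. It also satisfies $|\partial_tf_k|\le C_k|\partial_tu_k|$, since the time derivative of the running maximum is at most $|\partial_tu_k|$. Hence $w=\partial_tu_k$ solves
\[
w_t-\Delta w=\partial_tf_k\in L_q,\qquad w|_{t=0}=w_0,
\]
and is continuous up to $t=0$.

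Near $\partial B$, we have $u_k<\beta$ for small $\delta$, so $C_k$ can be replaced by the Lipschitz constant of $F_1$. By local estimates, the modulus of continuity of $w$ there does not depend on $k$. So, for a small $\delta$ independent of $k$, the function $w$ has the sign of $w_0$ on the parabolic boundary of $B\times(0,\delta)$. As $|w_t-\Delta w|\le C_k|w|$, the maximum principle gives the same sign inside.

If $w_0<0$, then $u\le\ph$ in $B\times(0,\delta)$, and $E(t)\cap B$ is empty. If $w_0>0$, then $u_t\ge0$ and $M=u$ there. In this case $F_1(\beta)\ge w_0(x_0)>0$, and $F_2(\beta)\ge0$ because $x_0$ is not obstructing. Almost everywhere on $\{u=\beta\}$, we have $F(\beta,\chi)=u_t-\Delta u=0$, which forces $\chi=1$. In both cases~\eqref{law} holds a.e.\ in $B\times(0,\delta)$. \qed

\subsection{Rigidity}

\subsubsection{Proof of Theorem~\ref{tRig}}

We use the notation of Sec.~\ref{ssBlow}, so that $a_2<0<a_1$. Take a point of $\Sigma\cap O$ at which $u=0$. Surround it by cylinders $D'\Subset D\Subset O$ so small that $u>\alpha$ and $F_2(u)\le a_2/2$ in $\overline D$. By part 2 of Lemma~\ref{lPol}, every point of $Z$ is tame, and $\nabla u=0$ on $Z$. Let $S'=\{x\in S:z_x\in D'\}$. For $x\in S'$, put
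\[
\tau^*(x,r)=\sup_{B_r(x)\cap S'}\tau,\qquad\Theta(x,r)=\frac{\tau^*(x,r)-\tau(x)}{r^2}.
\]

1. \emph{In a small ball, a fixed fraction of the relays switch almost last.} Apply Lemma~\ref{lHopf} to $-u$ with $h=|a_2|/2$, and let $\eta$ be the resulting constant. Given $x\in S'$ and a small $r$, choose $x'\in B_r(x)\cap S'$ with $\tau(x')>\tau^*(x,r)-r^2$. Since $u(z_{x'})=0$, the conclusion of the lemma fails in $B_r(x)\times(\tau(x')-r^2,\tau(x'))$. Its hypothesis $-u_t+\Delta u\ge h$ holds wherever $\chi=1$. Therefore
\[
\big|\{y\in B_r(x):\tau(y)>\tau(x')-r^2\}\big|\ge\eta|B_r| .
\]
If $x$ is a density point of $S'$, it follows that, for small $r$,
\begin{equation}\label{top}
|A(x,r)|\ge\tfrac\eta2|B_r|,\qquad A(x,r)=\{y\in B_r(x)\cap S':\tau(y)>\tau^*(x,r)-2r^2\}.
\end{equation}

2. \emph{A dichotomy.} By Lemma~\ref{lOm} and Fubini's theorem,
\[
\int_{S'}\int_{S'}G(y-x,\tau(y)-\tau(x))\,dy\,dx\le\int_{S'}P(z_y)\,dy<\infty .
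\]
Hence a.e.\ $x\in S'$ is a density point of $S'$ for which the inner integral is finite. Fix such a point and a number $\Lambda>3$.

If $3\le\Theta(x,r)\le\Lambda$, then $r^2\le\tau(y)-\tau(x)\le\Lambda r^2$ on $A(x,r)$, so the integrand is at least $c_\Lambda r^{-n}$ there. By~\eqref{top}, the part of the inner integral over $B_r(x)$ is then bounded below by a positive constant. But this part tends to zero with $r$. Thus $\Theta(x,r)\notin[3,\Lambda]$ for all small $r$.

Moreover, $\Theta(x,r')\le4\Theta(x,r)$ for $r/2\le r'\le r$. Taking $\Lambda=12$, we see that if $\Theta(x,r)<3$ for one sufficiently small $r$, then the same holds for all smaller $r$. Consequently, either $\Theta(x,r)<3$ for all small $r$, or $\Theta(x,r)\to\infty$ as $r\to0$.

3. \emph{The second alternative occurs only on a null set.} Fix $\lambda\in(0,1)$ with $1-(1-\lambda)^n<\eta/4$. If the claim fails, there are $r_0>0$ and a set $E\subset S'$ of positive measure such that $\Theta(y,\rho)>2/\lambda^2$ for $y\in E$ and $\rho<r_0$. Let $x\in E$ be a density point of $E$. By~\eqref{top}, for small $r$, there is a point
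\[
y\in A(x,r)\cap E\cap B_{(1-\lambda)r}(x).
\]
Since $B_{\lambda r}(y)\subset B_r(x)$, we have $\tau^*(y,\lambda r)\le\tau^*(x,r)<\tau(y)+2r^2$. So $\Theta(y,\lambda r)<2/\lambda^2$, a contradiction.

4. By steps 2 and 3, up to a null set, $S'$ is a countable union of sets on which $|\tau(x)-\tau(y)|\le3|x-y|^2$. Lemma~\ref{lFlat} gives $\omega(z_x)=a_1$ for a.e.\ $x\in S'$. By upper semicontinuity, $\omega\ge a_1$ at \emph{every} point $z_0\in\Sigma\cap D'$.

For a blow-up at such a point, the function $p$ in~\eqref{past} is subharmonic and $p\le0=p(0)$. Hence $p\equiv0$, and
\begin{equation}\label{flat}
V(\cdot,0)=0,\qquad X=0\ \text{ for }t<0 .
\end{equation}

5. Let $z_0\in\Sigma\cap D'$ lie on the boundary of an open Euclidean ball in $\R^{n+1}$ that is disjoint from $\Sigma$ and has center $z_0+(e,s)$. We claim that $e=0$. Otherwise the ball blows up to the half-space $\{x\cdot e>0\}$. In this half-space $X_t=0$, so $X=0$ for all $t$ by~\eqref{flat}. Then $V$ is smooth there, $V(\cdot,0)=0$, and $V_t(\cdot,0)=a_1>0$. This contradicts $V\le0$.

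Bony's theorem~\cite[Th\'eor\`eme 2.1]{Bony} states that a relatively closed set is invariant under the flow of any Lipschitz vector field orthogonal to all its exterior normals, the normals being defined by touching balls as above. Applying it to the fields $\partial/\partial x_i$, we see that $\Sigma\cap D'$ is a union of horizontal sections of $D'$.

Thus the set $\{x\in\Omega:(x,t_0)\in\Sigma,\ u(x,t_0)=0\}$ is open. It is also nonempty and closed in $\Omega$, so it equals $\Omega$. \qed

\subsubsection{Nonexistence in Theorem~\ref{tLoc}}

Let $x_0$ be an obstructing point at $\beta$. Then $F_1(\beta)>0$, since $\Delta\ph(x_0)\le0$. Suppose that a solution exists, and take a small ball $B$ centered at $x_0$. After decreasing $T$, we have $u<\beta$ on $\partial B\times[0,T]$, and $u>\alpha$ and $F_2(u)<0$ in $O=B\times(0,T)$. As $\xi=2$ where $u>\beta$, the maximum principle gives $u\le\beta$ in $O$.

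By Theorem~\ref{tRig}, $\Sigma$ does not meet $O$. So $\xi=1$ a.e.\ in $O$. The function $y=u-\ph$ vanishes at $t=0$ and satisfies $y_t-\Delta y=\Delta\ph+F_1(u)\ge c>0$ near $(x_0,0)$. Hence $y(x_0,t)\ge ct-o(t)>0$ for small $t$. This contradicts $u\le\beta$. \qed

\subsubsection{Proof of Corollary~\ref{cor}}

The maximum principle gives $\alpha\le u\le\beta$, so Theorem~\ref{tRig} applies at both thresholds with $O=Q_T$. If $\Sigma$ is nonempty, there is a first time $t_0>0$ at which it appears. We may assume that $Q\times\{t_0\}\subset\Sigma$ and $u(\cdot,t_0)\equiv\beta$. For $t<t_0$, we have $\xi=\xi_0$ a.e. If $x_0\in Q$ were a density point of $\{\xi_0=2\}$, a blow-up at $(x_0,t_0)$ would have $X=1$ for $t<0$, contrary to~\eqref{flat}. So $\xi_0=1$ a.e.

Truncate $F_1$ outside $[\alpha,\beta]$, and let $y(t)$ solve $y'=F_1(y)$, $y(t_0)=\beta$. Then $z=u-y$ satisfies the Neumann condition, $|z_t-\Delta z|\le L|z|$ in $Q_{t_0}$, and $z(\cdot,t_0)=0$. By the backward uniqueness theorem~\cite{BT}, such a function vanishes identically. So $\ph$ is constant too, contrary to the assumption.

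Thus $\Sigma=\varnothing$. The bound for $T$ follows by integrating~\eqref{proto} over $Q_T$. \qed

\subsection{The criterion in one dimension}

In Theorem~\ref{tIff}, assertion 3 implies assertion 1 by cases (B) and (C) of Theorem~\ref{tGlob}, and assertion 1 clearly implies assertion 2. Suppose that assertion 3 fails. By~\eqref{sym}, we may assume that $\beta=0$, $a_1>0$, and $a_2<a_1$, where $a_j=F_j(0)$.

If $a_2<0$, take a smooth $\ph$ with $\alpha<\ph\le0$ that vanishes only at one interior point $x_0$, where $\ph''(x_0)>-a_1$. Let $\xi_0=1$ away from $x_0$. Then $x_0$ is obstructing, and there is no solution. The next lemma covers the remaining case and so completes the proof of Theorem~\ref{tIff}.

\begin{lemma}
Let $n=1$, let $F_1,F_2$ be locally Lipschitz, and let $0\le a_2<a_1$. Then there are data, with $\ph\in W^2_\infty(Q)$ and with one jump of $\xi_0$, for which problem~\eqref{P} has no solution for any $T>0$.
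\end{lemma}

\begin{proof}
Put the origin at the center of $Q$. Let $\xi_0=2$ for $x\le0$ and $\xi_0=1$ for $x>0$. Set $k_\pm=k\pm k^2$, where $k\in(0,1/2)$ is small and depends only on $a_1,a_2$; in particular, $k_+\le a_1/4$. On a short interval $[-\ell,\ell]$, define $\ph$ by $\ph(0)=\ph'(0)=0$ and
\[
\ph''+F_1(\ph)=k_+\ \ (x>0),\qquad\ph''+F_2(\ph)=-k_-\ \ (x<0).
\]
Extend it to a function in $W^2_\infty(Q)$ that is constant near $\partial Q$ and satisfies $\alpha<\ph<0$ for $x\ne0$. Let $w_0=\ph''+F_{\xi_0}(\ph)$.

Suppose that $u$ is a solution in $Q_{2T}$. Taking $\ell$ and then $T$ small, we have $u>\alpha$ everywhere, $u<0$ for $|x|\ge\ell/2$, and $F_1(u)\ge3a_1/4$ for $|x|\le\ell$. We use Sec.~\ref{ssBlow} with $D=(-\ell,\ell)\times(0,T)$. We shall show that the switched relays fill an interval without gaps, and then that this removes too much of the source.

\smallskip
1. \emph{The derivatives $u_t$ and $u_{xx}$ are bounded.} Extend $u$ by $\ph$ to $t<0$. Then $u_t-u_{xx}$ remains bounded. The polynomials in part 1 of Lemma~\ref{lPol} are affine in $t$, so
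\[
|u(x,t+s)-2u(x,t)+u(x,t-s)|\le Cs\qquad(|x|\le\ell/2,\ t\le T,\ s\text{ small}).
\]
For $x\in S$, we have $u(z_x)=0$ and $u(x,\tau(x)-s)\le0$. Hence
\begin{equation}\label{drop}
u(x,\tau(x)+s)\ge-Cs .
\end{equation}
Let $w_h=(u(x,t+h)-u(x,t))/h$ and $A_h=\{(x,t):x\in S,\ t<\tau(x)\le t+h\}$. For small $h$,
\begin{equation}\label{wh}
(\partial_t-\partial_x^2)w_h=c_hw_h-h^{-1}e_h\one_{A_h}\ \text{ in }Q_{T-h},\qquad|c_h|\le L,
\end{equation}
where $e_h=F_1(u)-F_2(u)\in[0,2\kappa]$ on $A_h$.

The function $u-\ph$ has zero initial value and the source $\ph''+F_\xi(u)$. This source is bounded and tends to $w_0$ in $L_2$ as $t\to0$. By Duhamel's formula, $w_h(\cdot,0)$ is bounded and tends to $w_0$ in $L_2$.

Since $e_h\ge0$, the maximum principle bounds $w_h$ from above. By~\eqref{drop}, $w_h\ge-C$ on $A_h$, and off $A_h$ the last term in~\eqref{wh} vanishes. So the maximum principle also bounds $w_h$ from below. Thus $u_t$ and $u_{xx}$ are bounded in $Q_T$, and all points of $Z$ are tame.

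Let $C_1=L\sup_h\|w_h\|_\infty$. By~\eqref{wh}, $u_t\le e^{t\Delta}w_0+C_1t$, where $e^{t\Delta}$ is the Neumann heat semigroup. After decreasing $T$, we get
\begin{equation}\label{up}
u_t\le a_1/2\quad\text{for }|x|\le\ell/2 .
\end{equation}

\smallskip
2. \emph{For a.e.\ $x\in S$,}
\begin{equation}\label{nodrop}
u(x,\tau(x)+s)\ge-o(s)\quad\text{as }s\downarrow0 .
\end{equation}
By~\eqref{past}, $\omega(z_x)\ge0$ is the left time derivative of $u$ at $z_x$. Suppose that $X_t=0$ for every blow-up at $z_x$. Then $V_t$ is bounded and caloric, and it equals $\omega(z_x)$ for $t<0$. Hence $V_t\equiv\omega(z_x)\ge0$, which proves~\eqref{nodrop}. We distinguish three cases.

{\bf Case I:} $u_x(z_x)\ne0$. The zeros of $u$ at distance $O(r)$ from $z_x$ lie within $O(r^2)$ of the vertical line through $z_x$. So $X_t=0$ off this line, and hence everywhere, since $X$ is a bounded function.

{\bf Case II:} $u_x(z_x)=0$ and $\omega(z_x)=0$. In~\eqref{past}, we have $p''=-a_1+\kappa X\le-a_2\le0$ and $p(0)=p'(0)=0$. So $p\le0$. The function $V_t$ is bounded and subcaloric, and it vanishes for $t<0$. Thus $V\le p$, and $X_t=0$ where $p<0$. Almost everywhere on $\{p=0\}$, we have $p''=0$, so $\kappa X=a_1\ge\kappa$ for $t<0$. There $X=1$ already for $t<0$, and $X$ cannot increase. Hence $X_t=0$.

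{\bf Case III:} $u_x(z_x)=0$ and $\omega(z_x)>0$. We claim that such points $x$ form a null set. This set is a countable union of sets $E$, each with a number $j\in\mathbb N$ such that $\tau$ varies by at most $1/j$ on $E$ and $u(x,\tau(x)-s)\le-s/j$ for $x\in E$, $0\le s\le1/j$. Let $x,y\in E$ and $\tau(y)\le\tau(x)$. Since $u=u_x=0$ at $z_y$,
\[
(\tau(x)-\tau(y))/j\le|u(x,\tau(y))|\le C|x-y|^2 .
\]
By Lemma~\ref{lFlat}, $\omega(z_x)=a_1$ a.e.\ on $E$. In view of~\eqref{up}, this is possible only if $|E|=0$.

\smallskip
3. \emph{The front stays at the threshold.} Define
\[
b(t)=\max\Big\{x:\max_{0\le s\le t}u(x,s)\ge0\Big\}\in[0,\ell/2).
\]
This function is nondecreasing and right-continuous. Fix $t_1\in(0,T)$. With $x_1=b(t_1)$ and $y=x-x_1$, consider
\[
\psi(x,t)=k_\pm\erf\Big(\frac y{2\sqrt t}\Big)+\frac{C_1}2y^2-\Lambda|y|\qquad\text{for }\pm y\ge0 .
\]
Choose $\Lambda$ large, independently of $t_1$, so that $\psi(\cdot,0)\le w_0$, $\psi\le0$ for $y\le0$, and $\partial\psi/\partial\nu\le0$ on $\partial Q$. The jump of $\psi_x$ at $x_1$ equals $(k_+-k_-)/\sqrt{\pi t}-2\Lambda$. After decreasing $T$ once more, it is nonnegative. So $\psi_t-\psi_{xx}\le-C_1$ in the weak sense.

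By~\eqref{wh}, the function $Y=\psi-w_h$ satisfies $Y_t-Y_{xx}\le2\kappa h^{-1}\one_{A_h}$. At the points of $A_h$ with $t<t_1-h$, we have $x\le x_1$ and $u(x,t)<0$. Hence $Y_+\le h^{-1}(-u(x,t+h))_+$ there. The vertical sections of $A_h$ have length at most $h$. Testing with $Y_+$, we obtain, for $t<t_1-h$,
\[
\int_QY_+^2(x,t)\,dx\le\int_QY_+^2(x,0)\,dx+4\kappa\int_S\ \sup_{0\le s\le h}\frac{(-u(x,\tau(x)+s))_+}h\,dx .
\]
The right-hand side tends to zero as $h\to0$, by~\eqref{drop}, \eqref{nodrop}, and dominated convergence. Thus $u_t\ge\psi$ a.e.\ in $Q_{t_1}$.

Integrating in time and letting $x\to x_1$, we see that $u(x_1,\cdot)$ is nondecreasing on $[0,t_1]$. It is nonnegative at some moment of this interval, while $u(x,t_1)<0$ for $x>x_1$. Since $t_1$ is arbitrary,
\begin{equation}\label{front}
u(b(t),t)=0,\qquad u_x(b(t),t)\le0\qquad(0<t<T).
\end{equation}

\smallskip
4. \emph{There are no gaps.} Suppose that $b(t-0)<b(t)$, and let $J$ be the open interval between these points. In $J\times(0,t)$, we have $u<0$ and $\xi=1$. By~\eqref{up}, $u_{xx}=u_t-F_1(u)\le-a_1/4$ there. Thus $u(\cdot,t)$ is nonpositive and strictly concave in $J$. By~\eqref{front}, it vanishes at both ends of $J$, which is impossible.

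So $b$ is continuous. Every point of $(0,b(t)]$ equals $b(s)$ for some $s\le t$, and~\eqref{front} gives $\chi=\one_{\{x\le b(t)\}}$.

\smallskip
5. \emph{The contradiction.} By step 1, $|u|\le C(x^2+t)$. Also $0=u(b(t),t)\le\ph(b(t))+Ct$, which gives $b(t)\le C\sqrt t$. Along a sequence $r\to0$, the functions $r^{-2}u(rx,r^2t)$ converge locally uniformly, with their $x$-derivatives, to a function $V$. By Helly's theorem, we may assume that $b(r^2t)/r\to\sigma(t)$ for every $t$, where $\sigma\ge0$ is nondecreasing.

The function $V$ has quadratic growth and solves $V_t-V_{xx}=a_1-\kappa\one_{\{x<\sigma(t)\}}$. Hence $V=W-\kappa I$, where $I=G*\one_{\{0<x<\sigma(t),\,t>0\}}$ and $W$ is the solution with the same initial value and the source $a_1-\kappa\one_{\{x<0\}}$. The function $W_t$ is caloric with the initial value $k^2+k\operatorname{sgn}x$. So, for $x\ge0$,
\[
W(x,t)=-\frac{a_1-k_+}2x^2+k^2t+k\int_0^t\erf\Big(\frac x{2\sqrt s}\Big)ds\le-\frac{a_1}4x^2+2kx\sqrt t+k^2t .
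\]
Below, the constants $C_2,c_2,c_3>0$ depend only on $a_1$. By~\eqref{front}, $W=\kappa I\ge0$ at $(\sigma(t),t)$. Therefore
\[
\sigma(t)\le C_2k\sqrt t,\qquad\kappa I(\sigma(1),1)\le C_2k^2 .
\]
We take $k\le1/C_2$. At $(\sigma(t),t)$, we have $V_x\le0$ by~\eqref{front}, and $I_x\le0$ because the source of $I$ lies to the left. So $W_x\le0$ there, that is,
\[
(a_1-k_+)\sigma(t)\ge k\int_0^t\frac{e^{-\sigma(t)^2/4s}}{\sqrt{\pi s}}\,ds .
\]
Since $\sigma(t)\le\sqrt t$, this gives $\sigma(t)\ge c_2k\sqrt t$. Consequently,
\[
I(\sigma(1),1)\ge\int_{1/4}^{1/2}\int_0^{\sigma(s)}G(\sigma(1)-y,1-s)\,dy\,ds\ge c_3k .
\]
Thus $\kappa c_3k\le C_2k^2$, which is false for $k<\kappa c_3/C_2$.
\end{proof}

\end{document}
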